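# EXACT RATES AND CONSTANTS FOR ADAPTIVE HAUSDORFF ESTIMATION OF DENSITY LEVEL SETS

Claude

*Autonomous unpublished manuscript*

Suppose that the level set $G^*_\gamma=\{x:f(x)\ge\gamma\}$ of a $d$-dimensional density is to be estimated in Hausdorff distance from $n$ observations, and that $f$ leaves the level at least as fast as an unknown power $\alpha$ of the distance to the boundary. Singh, Scott and Nowak attained the minimax rate $(\log n/n)^{1/(d+2\alpha)}$ adaptively, up to a diverging factor and under an additional upper bound on $|f-\gamma|$. We remove both the factor and the additional assumption. We then consider level sets of arbitrary topology whose boundary has smoothness $\beta>1$, and find the minimax risk with its exact asymptotic constant. This constant can be attained without knowing the density regularity, but not without knowing the boundary smoothness. A single estimator that knows neither attains the exact rate on all these classes. On each smooth class its risk is asymptotically less than 12 times the minimax risk.

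## 1. Introduction

Density level sets describe clusters and separate typical observations from anomalous ones. Let $X_1,\dots,X_n$ be independent with density $f$ on $\mathcal X=[0,1]^d$. For a given $\gamma>0$, the target is
$$G^*=G^*_\gamma=\{x\in\mathcal X:f(x)\ge\gamma\}.$$
When an estimate must be accurate at every location, the natural loss is the Hausdorff distance
$$d_\infty(G,G')=\max\Big\{\sup_{x\in G}\rho(x,G'),\ \sup_{x\in G'}\rho(x,G)\Big\}.$$
Here $\rho$ denotes the Euclidean distance between points or sets, and $d_\infty=\sqrt d$ if either set is empty.

Two exponents govern the problem: the regularity $\alpha$ of the density around the level, and the smoothness $\beta$ of the boundary. For star-shaped sets and known exponents, Tsybakov [12] obtained the optimal rate $(\log n/n)^{\beta/((2\alpha+1)\beta+d-1)}$. The closest work to ours is that of Singh, Scott and Nowak [11], who allow general shapes in the regime $\beta=1$. Their Theorem 2 gives a histogram estimator that does not use $\alpha$ and has risk
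$$O\big(s_n^2(\log n/n)^{1/(d+2\alpha)}\big),$$
where $s_n\to\infty$ is chosen by the user. It requires $|f-\gamma|$ to be of order exactly $\rho(\cdot,\partial G^*)^\alpha$ near some boundary point. They leave smoother boundaries and spatial adaptation open.

Jiang [5] later obtained near optimal adaptive rates for DBSCAN, again under a two-sided condition. Rodríguez-Casal and Saavedra-Nieves [10] adapt to an unknown rolling radius, for densities of known smoothness with nonvanishing gradient. Joint adaptation to both exponents has been studied for boundaries that are graphs of functions, under integrated losses [14] and in active learning [9].

This paper proves three results.

1. A rule with no tuning parameter attains the rate $(\log n/n)^{1/(d+2\alpha)}$ for every $\alpha\ge0$. It needs no factor $s_n^2$, no two-sided condition and no bound on $f$ (Theorem 1).
2. For $d\ge2$ and all $\alpha>0$, $\beta>1$, we determine the exact asymptotic minimax risk and attain it adaptively in the density regularity (Proposition 1 and Theorem 2).
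3. One estimator attains the rate of Theorem 1 and, simultaneously, the optimal rate for every $\alpha>0$ and $\beta>1$, within a universal factor of the minimax risk (Theorem 3). No estimator can reduce this factor to one (Proposition 2).

Several ideas come from earlier work. The rule in Theorem 1 is a density analogue of the classifier of Balsubramani, Dasgupta, Freund and Moran [1], which uses the smallest neighborhood showing a significant bias. The link between exact uniform-norm constants and optimal recovery is due to Korostelev [6] and Donoho [3]. Our selection among candidate sets is of Lepski type [7], with scale-dependent thresholds as in [4]. Losses of efficiency under uniform-norm adaptation are known in Gaussian white noise [8, 13], and Proposition 2 uses a constrained risk argument in the spirit of [2].

Section 2 gives the assumptions and the lower bounds. Section 3 presents the estimators and their risk bounds. Section 4 lists what remains open, and the Appendices contain the proofs.

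## 2. Density assumptions

Boundaries and closed balls $B(x,\varepsilon)$ are taken relative to $\mathcal X$, and $\mu$ is Lebesgue measure. Let $\mathcal I_\varepsilon(G)$ be the union of the $\varepsilon$-balls contained in $G$. The first two assumptions come from [11], except that we allow $\alpha=0$.

**[A1]** *Local density regularity.* For all $x\notin\partial G^*$,
$$|f(x)-\gamma|\ge\phi^*(\rho(x,\partial G^*)),\qquad \phi^*(t)=\min(\delta_1,C_1t^\alpha).$$

**[B]** *Level set regularity.* For all $\varepsilon\le\varepsilon_o$, the set $\mathcal I_\varepsilon(G^*)$ is nonempty and lies within distance $C_3\varepsilon$ of every point of $\partial G^*$.

**Definition 1.** $\mathcal F_1(\alpha)$ is the class of densities satisfying [A1] and [B], for fixed positive $C_1,\delta_1,C_3,\varepsilon_o$.

This class contains both classes $\mathcal F_1^*(\alpha)\supseteq\mathcal F_2^*(\alpha)$ of [11], whose adaptive result covers only the smaller one. By [11, Proposition 1], which rests on [12], the minimax risk over these classes is at least $c(\log n/n)^{1/(d+2\alpha)}$ for $\alpha>0$ and large $n$.

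In all statements about smooth boundaries we take $d\ge2$. For $\beta>1$ and $k=\lceil\beta\rceil-1$, define the Hölder–Zygmund seminorm
$$[g]_\beta=\begin{cases}\displaystyle\sup_{u,z}\frac{\|D^kg(u+z)-D^kg(u)\|}{\|z\|^{\beta-k}},&\beta\notin\mathbb N,\\[3mm] \displaystyle\sup_{u,z}\frac{\|D^kg(u+z)+D^kg(u-z)-2D^kg(u)\|}{\|z\|},&\beta\in\mathbb N.\end{cases}$$
Derivatives carry the operator norm of multilinear forms. The seminorm vanishes on polynomials of degree at most $\beta$.

Let $\Sigma(\beta,L,\varepsilon_o)$ consist of the sets $G\subset\mathcal X$ with nonempty boundary and the following property. For each $x\in\partial G$, the open Euclidean ball of radius $\varepsilon_o$ about $x$ lies in $\mathcal X$, and in this ball $G=\{v\le g(u)\}$ for some orthonormal coordinates $(u,v)\in\mathbb R^{d-1}\times\mathbb R$ centered at $x$. The *chart function* $g$ is defined on $\{\|u\|<\varepsilon_o\}$ and satisfies
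$$g(0)=0,\qquad\|\nabla g\|\le1,\qquad\|D^jg\|\le1/\varepsilon_o\ \ (2\le j<\beta),\qquad[g]_\beta\le L.$$

**[C]** *Boundary smoothness.* $G^*\in\Sigma(\beta,L,\varepsilon_o)$.

Assumption [C] implies [B], with other constants. It allows several components and holes.

**Definition 2.** $\mathcal F(\alpha,\beta)$ is the class of densities satisfying [A1] and [C], for fixed positive $C_1,\delta_1,L,\varepsilon_o$.

To describe the minimax risk, put
$$q=2\alpha+1,\quad m=\frac{d-1}\beta,\quad p=q+m,\quad\psi_n=\Big(\frac{\log n}n\Big)^{1/p},\quad\omega_\alpha=\int_0^1\big(t^\alpha+(1-t)^\alpha\big)^2dt.$$
The boundary smoothness enters through the optimal recovery constant
$$\kappa=\kappa(q,\beta)=\inf\Big\{\int_{\mathbb R^{d-1}}|\Delta|^q:\ \Delta\text{ compactly supported},\ \Delta(0)=1,\ [\Delta]_\beta\le1\Big\},$$
which is positive and finite by Lemma B.3. Define
$$r_n=r_n(\alpha,C_1)=\Big(\frac{8\gamma\,m\,L^m}{p\,2^q\,\omega_\alpha\,\kappa\,C_1^2}\cdot\frac{\log n}n\Big)^{1/p}.\tag{1}$$

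In the next two propositions, $\alpha>0$, $\beta>1$, $\delta_1\le\gamma$, and $\varepsilon_o$ is below a positive constant depending on $d,\gamma,\beta,L$. Some such conditions are needed for the class to be nonempty.

**Proposition 1.** *With the infimum taken over all estimators,*
$$\liminf_{n\to\infty}\ r_n^{-1}\inf_{G_n}\sup_{f\in\mathcal F(\alpha,\beta)}\mathbb E[d_\infty(G_n,G^*)]\ge1.$$

**Proposition 2.** *Suppose that $G_n$ has maximal risk $O\big((\log n/n)^{1/(q+(d-1)/\beta')}\big)$ over $\mathcal F(\alpha,\beta')$ for every $\beta'>\beta$ and every value of $\varepsilon_o$. Then*
$$\liminf_{n\to\infty}\ r_n^{-1}\sup_{f\in\mathcal F(\alpha,\beta)}\mathbb E[d_\infty(G_n,G^*)]\ge\Lambda_-:=\big(2^{q-2}(1+1/q)\big)^{1/p}>1.$$

Both are proved in Appendix D.

## 3. Hausdorff accurate level set estimation using multiscale tests

For a set $S$ of positive volume, write
$$\widehat f(S)=\frac{\#\{i:X_i\in S\}}{n\mu(S)},\qquad\bar f(S)=\frac1{\mu(S)}\int_Sf.$$
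Our tests use the divergence $K(a,b)=a\log(a/b)-a+b$, with $K(0,b)=b$ and $K(a,0)=\infty$ for $a>0$.

### 3.1. Adapting to unknown local density regularity

Let $\mathcal A$ be the collection of dyadic cells of $\mathcal X$ with volume at least $1/n$. Call $A\in\mathcal A$ *decided* if
$$n\mu(A)K(\widehat f(A),\gamma)>3\log n.$$
A decided cell is *positive* or *negative* according to the sign of $\widehat f(A)-\gamma$. Define
$$\widehat G_1=\{x:\text{the smallest decided cell containing $x$ exists and is positive}\}.$$
For fixed $d$, this takes $O(n\log n)$ operations.

**Theorem 1.** (i) *For any density, the following holds with probability at least $1-4/n^2$, simultaneously for all $\gamma>0$. The set $\widehat G_1$ agrees with $G^*$ on every $A\in\mathcal A$ that lies in $G^*$ or in its complement and satisfies*
$$n\mu(A)\frac{a^2}{\gamma+a}>24\log n,\qquad a=|\bar f(A)-\gamma|.\tag{2}$$
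(ii) *For every $\alpha\ge0$ and $n\ge2$,*
$$\sup_{f\in\mathcal F_1(\alpha)}\mathbb E[d_\infty(\widehat G_1,G^*)]\le C\Big(\frac{\log n}n\Big)^{1/(d+2\alpha)},$$
*where $C\equiv C(C_1,C_3,\varepsilon_o,\delta_1,\gamma,d,\alpha)$.*

The proof is in Appendix A. Averaging over a cell on one side of the boundary cannot change the sign of $f-\gamma$. There is therefore no bias to control, and no upper bound on $|f-\gamma|$ is needed.

**Remark 1.** Part (i) gives spatial adaptation. If [A1] holds with a smaller exponent on an open region, the misclassified points there lie in the thinner band corresponding to that exponent.

### 3.2. A priori knowledge of boundary smoothness

To exploit smoothness we use thin curved cells. Let $n\ge16$ and $M=\lceil\log\log n\rceil$.

- *Slabs.* A *scale* is a pair $(h,w)$ of integer powers of 2 with $1/n\le h\le w\le1/\log n$. Choose an axis $i$ and write $x=(s,t)$ with $t=x_i$. A *slab* is a set
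$$\{(s,t):\ s\in s_0+[0,w)^{d-1},\ \ 0\le t/h-\pi((s-s_0)/w)<1\},$$
where $s_0\in w\mathbb Z^{d-1}$ and $\pi$ is a polynomial of degree at most $M$ with integer coefficients. Its volume is $hw^{d-1}$.

- *Screened sets.* A pair $(\beta',L')$ is *admissible* if $L'\in[1/M,M]$, $\beta'\in(1,M]$, and $\beta'$ is an integer or is at least $1/M$ from every integer. Every fixed pair is eventually admissible. A set $G\in\Sigma(\beta',L',1/M)$ with admissible parameters is *screened* if it contains no negative cell and meets every positive cell.

- *Probes.* A *probe* for $G$ at scale $(h,w)$ is a family $\mathcal T$ of disjoint slabs of that scale, with a common axis $i$, none of which meets $\partial G$. They must all lie in
$$\{y\in B(x,M^2w):\rho(y,\partial G)\le M^2h\}$$
for some $x\in\partial G$ whose unit normal $\nu$ satisfies $|\nu_i|\ge1/(2\sqrt d)$.

- *Misfit.* Given a nondecreasing $\phi\ge0$, put $a_S=\min\{\gamma/2,\phi(\rho(S,\partial G))\}$. Let $I_S=[\gamma+a_S,\infty)$ if $S\subset G$, and $I_S=[0,\gamma-a_S]$ otherwise. Define
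$$\Xi(\mathcal T;G,\phi)=n\sum_{S\in\mathcal T}\mu(S)\inf_{b\in I_S}K(\widehat f(S),b).$$

The two remaining estimators share a selection rule. A *candidate* is a screened set together with a radius $r>0$, a priority, and a criterion for being *plausible*. Put
$$D(G,G')=\sup_{x\in G\triangle G'}\{\rho(x,\partial G)+\rho(x,\partial G')\},\qquad D(G,G)=0.$$
Two candidates with radii $r,r'$ *conflict* if $D(G,G')>r+r'$. A plausible candidate is *accepted* if it conflicts with no plausible candidate of equal or higher priority. Let $G^{\rm in}$ and $G^{\rm out}$ be the points of $G$ and of $\mathcal X\setminus G$, respectively, at distance more than $r$ from $\partial G$. The estimate is
$$\Big(\bigcup_{\rm accepted}G^{\rm in}\Big)\cup\Big(\widehat G_1\setminus\bigcup_{\rm accepted}G^{\rm out}\Big).\tag{3}$$
It is a Borel set and depends on finitely many cell and slab counts, so it is measurable.

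Suppose now that $(\beta,L)$ is known. Take as candidates all triples $(G,\alpha',C')$ with $G\in\Sigma(\beta,L,1/M)$ screened, $\alpha'>0$ and $C'\in[1/\log n,\log n]$. The radius is $r=r_n(\alpha',C')$ and the priority is $1/r$. The candidate is plausible if
$$\Xi(\mathcal T;G,C't^{\alpha'})\le\tau(w):=(d-1)\log(1/w)+\sqrt{\log n}$$
for all its probes with $h\ge r/(2M)$ and $w\ge(r/L)^{1/\beta}/(2M)$. Let $\widehat G_2$ be the resulting estimate (3).

**Theorem 2.** *Let $\beta>1$ and $L>0$ be known. For all positive $\alpha,C_1,\delta_1,\varepsilon_o$,*
$$\limsup_{n\to\infty}\ r_n^{-1}\sup_{f\in\mathcal F(\alpha,\beta)}\mathbb E[d_\infty(\widehat G_2,G^*)]\le1.$$

The proof is in Appendix B. Under the conditions of Proposition 1, the minimax risk is thus $(1+o(1))r_n$, and ignorance of $\alpha$ and $C_1$ costs nothing asymptotically.

### 3.3. Adapting to unknown boundary smoothness

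Now take as candidates all $(G,\beta',L',r)$ with $(\beta',L')$ admissible, $G\in\Sigma(\beta',L',1/M)$ screened, and any radius $r>0$. The priority is $(r/L')^{1/\beta'}$, the width over which the boundary stays within order $r$ of a polynomial graph. Put
$$q(h,w)=\max\Big\{1,\frac{\log(nw^{d-1})}{\log(1/h)}\Big\}.$$
The candidate is plausible if
$$\Xi(\mathcal T;G,0)\le\tau'(h,w):=\Big(1+\frac1{q(h,w)}\Big)(d-1)\log(1/w)+\sqrt{\log n}$$
for all its probes with $h\ge r/(2M)$. Let $\widehat G_3$ be the resulting estimate (3). It uses only the sample and the level $\gamma$.

**Theorem 3.** *For every $\alpha\ge0$ and $\beta>1$, and all values of the class constants, the maximal risk of $\widehat G_3$ is $O((\log n/n)^{1/(d+2\alpha)})$ over $\mathcal F_1(\alpha)$ and $O(\psi_n)$ over $\mathcal F(\alpha,\beta)$. If $\alpha>0$, then*
$$\limsup_{n\to\infty}\ r_n^{-1}\sup_{f\in\mathcal F(\alpha,\beta)}\mathbb E[d_\infty(\widehat G_3,G^*)]\le\Lambda_+:=\Big(2^{q-2}\omega_\alpha\big(\sqrt q+\sqrt{q+1}\big)^2\Big)^{1/p}<12.$$

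The proof is in Appendix C.

## 4. Conclusions

The lower bound [A1] on the departure of the density from the level suffices for adaptation at the exact minimax rate, both for the sets of [11] and for boundaries of any higher smoothness. For smooth boundaries, adaptation to the density regularity is asymptotically free. Adaptation to the boundary smoothness costs a factor between $\Lambda_->1$ and $\Lambda_+<12$.

We have not determined this factor exactly. Nor have we found the minimax constant for $\mathcal F_1(\alpha)$ or for $\alpha=0$, and support estimation is not treated. The estimators $\widehat G_2$ and $\widehat G_3$ search over infinite families of sets, and we do not claim that they can be computed efficiently.

## APPENDIX A: PROOF OF THEOREM 1

We begin with three lemmas that are also used later. The divergence $K(a,b)$ decreases when either argument moves toward the other, and
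$$K(a,b)\ge\frac{(a-b)^2}{2\max(a,b)}.\tag{4}$$
For a finite family $\mathcal T$ of disjoint sets, put $Z(\mathcal T)=n\sum_{S\in\mathcal T}\mu(S)K(\widehat f(S),\bar f(S))$.

**Lemma A.1.** *For $s\ge0$, $\mathbb P(Z(\mathcal T)\ge s)\le(2e(s+1))^{|\mathcal T|}e^{-s}$. For a single set, the bound $2e^{-s}$ holds.*

*Proof.* Let $N_j$ be the counts and $\lambda_j$ their means, so that $Z=\sum K_j$ with $K_j=K(N_j,\lambda_j)$. Sets with $\lambda_j=0$ can be discarded. The multinomial law satisfies
$$\mathbb E\exp\Big(\sum t_jN_j\Big)\le\exp\Big(\sum\lambda_j(e^{t_j}-1)\Big).$$
If $K_j\ge s_j>0$, then $N_j$ lies at or beyond one of the at most two solutions $b_j$ of $K(b_j,\lambda_j)=s_j$. Chernoff's bound with $t_j=\log(b_j/\lambda_j)$, and $t_j=0$ when $s_j=0$, gives
$$\mathbb P(K_j\ge s_j\text{ for all }j)\le2^{|\mathcal T|}e^{-\sum s_j}.$$
If $Z\ge s$, the integers $s_j=\lfloor\min(K_j,s)\rfloor$ sum to at least $s-|\mathcal T|$. There are at most $(s+1)^{|\mathcal T|}$ such vectors. □

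**Lemma A.2.** *Let $a,a'\ge0$, $b\ge\gamma+a$ and $0\le b'\le\gamma-a'$. For every $y\ge0$,*
$$\sqrt{K(y,b)}+\sqrt{K(y,b')}\ge\frac{a+a'}{\sqrt{2(\gamma+a+a')}}.$$

*Proof.* Replace $y,b,b'$ by their nearest points in $[\gamma-a',\gamma+a]$. Neither term increases, and (4) applies. □

**Lemma A.3.** *Assume [B] and $0<2t\le\varepsilon_o$. If every point of $G\triangle G^*$ is within $t$ of $\partial G^*$, then $d_\infty(G,G^*)\le(2C_3+3)t$.*

*Proof.* Every point of $G$ is within $t$ of $G^*$. A point $x\in G^*\setminus G$ is within $t$ of $\partial G^*$, hence within $(2C_3+1)t$ of $\mathcal I_{2t}(G^*)$. The center of any $2t$-ball in $G^*$ is more than $t$ from $\partial G^*$, so it belongs to $G$. □

We now prove the theorem. Let $\Omega_0$ be the event that $Z(\{A\})\le3\log n$ for all $A\in\mathcal A$. Since $|\mathcal A|\le2n$, Lemma A.1 gives $\mathbb P(\Omega_0^c)\le4/n^2$. This event does not involve $\gamma$.

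On $\Omega_0$, monotonicity of $K$ shows that positive cells have $\bar f(A)>\gamma$ and negative cells have $\bar f(A)<\gamma$. By Lemma A.2, an undecided cell satisfies
$$\frac{n\mu(A)a^2}{2(\gamma+a)}\le\big(2\sqrt{3\log n}\big)^2.$$
So a cell $A$ as in part (i) is decided. The smallest decided cell containing a point of $A$ is a subcell of $A$, and therefore has the correct sign. This proves (i).

A cell of side $s$ that misses $\partial G^*$ lies in $G^*$ or in its complement. Its concentric subcube of side $s/2$ is at least $s/4$ from $\partial G^*$, so $|\bar f(A)-\gamma|\ge2^{-d}\phi^*(s/4)$. For large $n$ there is thus a dyadic sidelength
$$t_n\asymp(\log n/n)^{1/(d+2\alpha)}$$
at which every cell missing $\partial G^*$ belongs to $\mathcal A$ and satisfies (2). On $\Omega_0$, the set $\widehat G_1\triangle G^*$ then lies within $\sqrt d\,t_n$ of $\partial G^*$. By Lemma A.3, the risk is at most $(2C_3+3)\sqrt d\,t_n+4\sqrt d/n^2$. Enlarging $C$ covers the remaining $n$. □

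## APPENDIX B: PROOF OF THEOREM 2

We first establish four lemmas, valid for $\alpha\ge0$, that also serve for Theorem 3. Throughout, $n$ is large, and constants and remainders are uniform over the fixed density class.

**Lemma B.1.** *Let $\widehat G$ be given by (3), and suppose that $\Omega_0$ holds.*

(i) *Under [A1] and [B], $d_\infty(\widehat G,G^*)\le Ct_n$.*

(ii) *Under [A1] and [C], $G^*$ is screened, and $D(G^*,G)\le Ct_n$ for every screened $G$.*

(iii) *Under [C], if a candidate with set $G^*$ and radius $r$ is accepted, then $d_\infty(\widehat G,G^*)\le(1+\eta(r))r$, where $\eta$ is bounded and $\eta(r)\to0$ as $r\to0$.*

*Proof.* Let $G$ be screened and $x\in G\triangle G^*$. The charts of $G$ have slope at most 1 and radius $1/M\gg t_n$. So within $C't_n$ of $x$ there is a dyadic cell of side $t_n$ on the same side of $\partial G$ as $x$, where $C'=C'(d)$. If $\rho(x,\partial G^*)>(C'+\sqrt d)t_n$, this cell is also on the same side of $\partial G^*$ as $x$. It is then decided with the sign given by $G^*$, which contradicts screening. Hence $G\triangle G^*$ lies within $Ct_n$ of $\partial G^*$. At each point, $\widehat G$ agrees with $\widehat G_1$ or with a screened set, so Lemma A.3 gives (i).

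The set $G^*$ is screened because decided cells have the correct sign. Under [C], within $O(t_n)$ of each point of $\partial G^*$ there are points on both sides of $\partial G^*$ at distance more than $Ct_n$ from it. These lie on opposite sides of $\partial G$. Thus each point of $\partial G^*$ is within $O(t_n)$ of $\partial G$, which gives (ii).

Two accepted candidates never conflict, so no accepted $G^{\rm in}$ meets an accepted $G^{\rm out}$. In (iii), therefore, $\widehat G\triangle G^*$ lies within $r$ of $\partial G^*$. The normal to $\partial G^*$ is uniformly continuous over the class. For small $r$, a point of $G^*$ in this band leaves it after moving inward by $(1+o(1))r$. For other $r$, use $d_\infty\le\sqrt d$. □

The next lemma controls the probes for the true set. Let $\Omega_1$ be the event that $Z(\mathcal T)\le\tau(w)$ for all probes for $G^*$ at all scales. Let $\Omega_2$ be the same event with threshold $2d\log n$. Since $\tau\le\tau'\le2d\log n$, we have $\Omega_1\subset\Omega_2$. By [A1],
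$$\Xi(\mathcal T;G^*,\phi)\le Z(\mathcal T)\quad\text{whenever }\phi\le\phi^*\text{ on }[0,M^2/\log n].\tag{5}$$

**Lemma B.2.** *Assume [A1] and [C].*

(i) *Uniformly in the scale and in $0\le s\le2d\log n$, the probability that some probe for $G^*$ at scale $(h,w)$ has $Z(\mathcal T)\ge s$ is at most $w^{-(d-1)}e^{-s+o(\sqrt{\log n})}$. Consequently, $\mathbb P(\Omega_1^c)\le e^{-\sqrt{\log n}/2}$ and $\mathbb P(\Omega_2^c)\le1/n$.*

(ii) *There are $c,C>0$ such that the following holds on $\Omega_2$ at every scale with $nh^qw^{d-1}\ge C\log n$. Each slab of a probe for $G^*$ has $\widehat f(S)\ge\gamma+ch^\alpha$ if $S\subset G^*$, and $\widehat f(S)\le\gamma-ch^\alpha$ otherwise.*

*Proof.* Cover $\partial G^*$ by $O(w^{-(d-1)})$ balls of radius $w$. Fix one ball and an axis allowed at some boundary point in it. Since $M^2w\to0$, in an $O(M^2w)$-neighborhood the boundary is the graph, along this axis, of a function $g$ with slope at most $3\sqrt d$.

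A slab of a probe attached to this ball has one of $O(M^{2(d-1)})$ bases, and its polynomial is within $O(M^2)$ of $g/h$ over the base. The polynomial is determined by its values on $\{0,1/M,\dots,1\}^{d-1}$, which lie in $M^{-M}\mathbb Z$. So at most $\exp(CM^{d+1})$ slabs can occur. By comparing volumes, a probe has $O(M^{2d})$ slabs. The number of probes attached to the ball and the prefactor in Lemma A.1 are thus both $e^{o(\sqrt{\log n})}$. There are $O(\log^2n)$ scales, and (i) follows.

Each fiber of a slab along the axis is an interval of length $h$ that misses the graph. Half of it is therefore at distance at least a constant times $h$ from $\partial G^*$. By [A1], $\bar f(S)-\gamma$ has the correct sign and size at least $2ch^\alpha$. If the conclusion of (ii) failed, (4) would give $Z(\{S\})\ge c^2nh^qw^{d-1}/(2\gamma+4c)$. This contradicts $\Omega_2$ when $C$ is large. □

We use standard properties of Hölder–Zygmund spaces. A bounded function with finite $[\cdot]_\beta$ has bounded derivatives of all orders below $\beta$. Smoothing at bandwidth $t$ with a kernel of high order changes a function $\Delta$ by $O(t^\beta[\Delta]_\beta)$. The seminorm is lower semicontinuous under locally uniform convergence, also when the exponents converge to a noninteger; this follows by mollifying and passing to the limit.

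**Lemma B.3.** (i) *As a function of $q\ge1$, $\kappa(q,\beta)$ is upper semicontinuous and bounded. It is bounded away from zero on bounded intervals.*

(ii) *If $\Delta$ is bounded on $\mathbb R^{d-1}$, $|\Delta(0)|=1$ and $[\Delta]_\beta\le1$, then $\int|\Delta|^q\ge\kappa$.*

*Proof.* The function $\kappa$ is an infimum of continuous functions of $q$. A dilated smooth bump with values in $[0,1]$ bounds it above. Smoothing at a small fixed bandwidth shows that every competitor has $\int_{\|u\|\le1}|\Delta|\ge c$, and Hölder's inequality completes (i).

For (ii), let $\chi$ be smooth and compactly supported, with $0\le\chi\le1=\chi(0)$, and put $\chi_R=\chi(\cdot/R)$. Then $D^k(\chi_R\Delta)$ equals $\chi_RD^k\Delta$ plus terms whose supremum and Lipschitz constant are $O(1/R)$. A first or second difference of $\chi_RD^k\Delta$ at $u$ with step $z$ equals $\chi_R(u)$ times that of $D^k\Delta$, plus $O(\min(1,\|z\|/R))$. Hence $[\chi_R\Delta]_\beta\le1+o(1)$ as $R\to\infty$. A dilation by $1+o(1)$ makes $\pm\chi_R\Delta$ a competitor in the definition of $\kappa$. □

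The main geometric step describes two smooth sets near the place where they are farthest apart.

**Lemma B.4.** *Along a sequence $n\to\infty$, let $G\in\Sigma(\beta,L,\varepsilon_o)$ and $G'\in\Sigma(\beta',L',1/M)$. The sets and the admissible pair $(\beta',L')$ may depend on $n$. Suppose that $H=D(G,G')\in[2M/n,n^{-c}]$ for some $c>0$. Define $W>0$ by*
$$LW^\beta+L'W^{\beta'}=H,$$
*and choose powers of two $h\in(H/(2M),H/M]$ and $w\in(W/(2M),W/M]$. Then $(h,w)$ is eventually a scale. Along a subsequence, there is a continuous $\Delta$ on $\mathbb R^{d-1}$ with $|\Delta|\le1=|\Delta(0)|$ such that:*

(i) *$[\Delta]_\beta\le1$ if $\liminf LW^\beta/H>0$.*

(ii) *For every $R>0$ there are families $\mathcal T$ of slabs in $G\triangle G'$ that are probes at scale $(h,w)$ for both sets, and for every continuous $F$,*
$$\sum_{S\in\mathcal T}\frac{\mu(S)}{HW^{d-1}}F\Big(\frac{\rho(S,\partial G)}H,\frac{\rho(S,\partial G')}H\Big)\to\int_{\|u\|<R}\int_0^{|\Delta(u)|}F(z,|\Delta(u)|-z)\,dz\,du.$$

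*Proof.* Let $\ell=\lfloor\beta\rfloor$. Since $LW^\beta\le H$, the width $W$ is at most a negative power of $n$. Hence
$$H/W\le LW^{\beta-1}+MW^{1/M}\to0,\qquad W^{\ell+1}\log^Cn=o(H)\ \text{ for every }C.\tag{6}$$
In particular, $(h,w)$ is a scale. We may assume that $LW^\beta/H\to\lambda\in[0,1]$. All local estimates below are uniform on neighborhoods of any fixed multiple of $W$.

*Step 1: polynomial approximation.* Let $g$ be a chart function of either set, with parameters $(\beta_0,L_0)$. We write $g=P+E$, where $P$ has degree at most $\ell+1$ and coefficients $O(\log^2n)$, and $E(0)=0$, $\nabla E(0)=0$. There are three cases.

- If $\beta_0>\ell+1$, take the Taylor polynomial of degree $\ell$. Then $\nabla E=O(MW^\ell)=o(H/W)$.
- If $\beta_0<\ell+1$ is not an integer, take the Taylor polynomial of degree $\lfloor\beta_0\rfloor$.
- If $\beta_0=j\le\ell+1$ is an integer, let $g_t$ be the mollification of $g$ at bandwidth $t$ by an even kernel. The bound on second differences gives $\|D^{j-1}(g-g_t)\|\le CL_0t$ and $\|D^{j+1}g_t\|\le CL_0/t$. By interpolation, $\|D^j(g_t-g_{2t})(0)\|\le CL_0$. Summing over dyadic multiples of $W$ up to order $1/M$ gives $\|D^jg_W(0)\|\le C(M^2+L_0\log n)$. Take the Taylor polynomial of degree $j-1$ plus $D^jg_W(0)[u,\dots,u]/j!$. Then $D^{j-1}E=O(L_0W)$.

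In the last two cases, $\nabla E=O(L_0W^{\beta_0-1})$ and $[E]_{\beta_0}\le L_0$. In all cases, $E(W\cdot)/H$ has bounded gradient on bounded sets. For any choice of one chart for each set, these functions therefore converge locally uniformly along a subsequence, to $e$ for $G$ and to $e'$ for $G'$.

We claim that
$$[e]_\beta\le\lambda,\qquad[e']_\beta\le1-\lambda\qquad\text{if }\lambda>0.\tag{7}$$
The first bound follows from lower semicontinuity. If $\lambda=1$, then $e'=0$. If $0<\lambda<1$, then $W^{\beta'-\beta}\asymp1/L'$, so $\beta'-\beta=O(\log M/\log n)=o(1/M)$. When $\beta$ is an integer, admissibility forces $\beta'=\beta$ eventually. In either case lower semicontinuity applies again.

*Step 2: change of coordinates.* Let $\nu$ be the outer normal at the center of the chart. Take orthonormal coordinates $(s,t)$ with origin within $H$ of the center, whose $t$-direction $\zeta$ satisfies $\zeta\cdot\nu\ge1/(2\sqrt d)$. The chart coordinates are affine functions $U(s,t),V(s,t)$. Put
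$$b=(1+\|\nabla g(0)\|^2)^{1/2}\,\zeta\cdot\nu.$$
By Step 1 and (6), $\nabla P$ and $\nabla g$ equal $\nabla g(0)+o(1)$. Thus $V-P(U)$ and $V-g(U)$ both have $t$-derivative $b+o(1)$. Their zero sets are graphs $t=t_0(s)$ and $t=\tilde g(s)$ of bounded slope.

Implicit differentiation bounds $D^{\ell+1}t_0$ by a power of $\log n$. By (6), $t_0$ is within $o(H)$ of its Taylor polynomial $P_0$ of degree $\ell$. The mean value theorem in $t$ now gives
$$\tilde g(s)=P_0(s)+b^{-1}E\big(U(s,\tilde g(s))\big)+o(H).\tag{8}$$

*Step 3: the limit.* Choose $y\in G\triangle G'$ with $\rho(y,\partial G)+\rho(y,\partial G')=(1-o(1))H$. Let $x,x'$ be nearest points to $y$ on the two boundaries, with outer normals $\nu,\nu'$, and use the charts at these points. After magnification by $1/W$ about $x$, the sets are asymptotically half-spaces with these normals. Since $G\triangle G'$ lies within $H=o(W)$ of $\partial G$, we have $\nu-\nu'\to0$.

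Apply Step 2 to both sets, with origin $x$ and $\zeta=\nu$. The resulting functions $\tilde g,\tilde g'$ have slope $o(1)$. So the distance to either boundary is $1+o(1)$ times the vertical distance. Put
$$\Delta_n(u)=\big(\tilde g'(Wu)-\tilde g(Wu)\big)/H.$$
The definition of $H$ gives $|\Delta_n|\le1+o(1)$ on bounded sets. As $y$ lies on the normal at $x$, we also have $|\Delta_n(0)|\to1$.

By (8), along a further subsequence,
$$\Delta_n(u)=P_n(u)+c'e'(B'u)-c''e(Bu)+o(1).$$
Here $P_n$ is a polynomial of degree at most $\ell$, the constants $c',c''$ lie in $[0,1]$, and $B,B'$ are linear maps of norm at most 1. The $P_n$ are bounded on the unit ball, so we may assume that they converge. Then $\Delta_n$ converges locally uniformly to a function $\Delta$. Composition with a linear contraction does not increase the seminorm, so (7) gives (i).

*Step 4: the probes.* Choose an axis $i$ with $|\nu_i|\ge1/\sqrt d$; it is eventually allowed at both $x$ and $x'$. Apply (8) to $G$ along this axis. The middle term has Lipschitz constant $O(H/W)$, and $w=o(W)$. So over each base cube, $\partial G$ is within $o(H)$ of the graph of a polynomial of degree at most $\ell$. Rounding coefficients costs $O(h)=o(H)$, so we can take this polynomial to be $h\pi((s-s_0)/w)$ with $\pi$ having integer coefficients. The slabs defined by $\pi+j$, $j\in\mathbb Z$, over all these bases tile the neighborhood of $x$.

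In the coordinates of Step 3, let $\Phi(u,z)=(Wu,\tilde g(Wu)+Hz)$, which has Jacobian $HW^{d-1}$. A tile meeting the image of a fixed bounded set has diameter $o(W)$. Its signed distance to $\partial G$ is $|\nu_i|+o(1)$ times the signed distance along the axis, and hence oscillates by $o(H)$. The preimage of the tile therefore has diameter $o(1)$.

Let $\mathcal T$ consist of the tiles whose preimages lie in
$$\{(u,z):\|u\|<R,\ z\text{ strictly between }0\text{ and }\Delta_n(u)\}.$$
Since $M^2h\gg H$ and $M^2w\gg W$, this is a probe for both sets. Part (ii) is the convergence of the corresponding Riemann sums. □

We record how this lemma is used. Take $G=G^*$ and a probe from part (ii). Let $a_S,a'_S$ be the margins in $\Xi=\Xi(\mathcal T;G^*,\phi^*)$ and $\Xi'=\Xi(\mathcal T;G',\phi')$. Each slab lies in exactly one of the two sets, so Lemma A.2 and Minkowski's inequality give
$$\frac n2\sum_{S\in\mathcal T}\mu(S)\frac{(a_S+a_S')^2}{\gamma+a_S+a_S'}\le\big(\sqrt\Xi+\sqrt{\Xi'}\big)^2.\tag{9}$$
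Since $|\Delta(0)|=1$, the slabs at distance at least $H/4$ from both boundaries have total volume of order $HW^{d-1}$. If $\Omega_2$ holds and $\Xi'\le2d\log n$, then (5) and (9) yield
$$nH^qW^{d-1}=O(\log n),\qquad nHW^{d-1}\min\{\gamma/2,\phi'(H/4)\}^2=O(\log n).\tag{10}$$

We now prove Theorem 2. Fix $\epsilon>0$ and consider two candidates with set $G^*$.

*I. On $\Omega_0\cap\Omega_1$, the candidate $(G^*,\alpha,(1+\epsilon)^{-p/2}C_1)$ is accepted.* Its radius is $r=(1+\epsilon)r_n$, and it is plausible by (5). Suppose that, along a sequence of sample sizes, densities and samples, it conflicts with a plausible $(G',\alpha',C')$ of radius $r'\le r$. Primes will denote quantities computed from $\alpha'$.

We have $r+r'<H\le Ct_n$ by Lemma B.1. Lemma B.4 therefore applies, with $W=(H/(2L))^{1/\beta}$ and $[\Delta]_\beta\le1$. Since $H>2r'$, its probes are among those that the second candidate passes. So
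$$\Xi,\ \Xi'\le\tau(w)\le(m/p+o(1))\log n.$$

Write $r'^{\,p'}=c(\alpha')C'^{-2}\log n/n$. By Lemma B.3, $c(\alpha')^{1/p'}$ is bounded below, and $c(\alpha')$ is bounded above and below on bounded intervals. Thus $r'\le r$ forces $\alpha'$ to be bounded. Since $\alpha>0$, we have $nHW^{d-1}/\log n\to\infty$, and (10) gives $C'H^{\alpha'}\to0$. All margins in (9) therefore tend to zero, and their truncations are inactive.

By (1),
$$A_n^2:=\frac{nC_1^2H^qW^{d-1}}{2\gamma\log n}=\frac{4m}{p\,\omega_\alpha\kappa}\Big(\frac H{2r_n}\Big)^p,\qquad A_n'^{\,2}:=\frac{nC'^2H^{q'}W^{d-1}}{2\gamma\log n}=\frac{4m}{p'\omega_{\alpha'}\kappa'}\Big(\frac H{2r'}\Big)^{p'}.$$
Both are bounded, by (10). Hence $H\asymp r_n\asymp r'$, which implies $\alpha'\to\alpha$. Pass to limits $A,A'$. Since $H^2\ge4rr'$ and $\limsup\kappa'\le\kappa$,
$$AA'\ge\frac{4m}{p\,\omega_\alpha\kappa}(1+\epsilon)^{p/2}.\tag{11}$$
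On the other hand, divide (9) by $\log n$, and let $n\to\infty$ and then $R\to\infty$. This gives
$$\frac{4m}p\ge\int|\Delta|^q\int_0^1\big(At^\alpha+A'(1-t)^\alpha\big)^2dt\ge\kappa\,\omega_\alpha AA'.$$
The last step uses Lemma B.3(ii) and $A^2+A'^2\ge2AA'$. This contradicts (11).

*II. On $\Omega_0\cap\Omega_2$, the candidate $(G^*,\alpha,1/\log n)$ is accepted.* Its radius is $r=r_n(C_1\log n)^{2/p}$. At every scale it must pass,
$$nh^qw^{d-1}\ge cM^{-q-d}\log^3n.$$
Its margins are at most $(M^2h)^\alpha/\log n=o(h^\alpha)$. By Lemma B.2(ii), all its misfits vanish, so it is plausible. A conflict with a plausible candidate of radius at most $r$ would give $H=O(r_n)$ by (10), as in I. This is impossible because $H>r$.

Lemmas B.1(iii) and B.2(i) now give
$$\mathbb E[d_\infty(\widehat G_2,G^*)]\le(1+\epsilon+o(1))r_n+Cr_n(\log n)^2e^{-\sqrt{\log n}/2}+O(1/n).$$
The last two terms are $o(r_n)$, and $\epsilon$ is arbitrary. □

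## APPENDIX C: PROOF OF THEOREM 3

The bound over $\mathcal F_1(\alpha)$ follows from Lemma B.1(i). Let $f\in\mathcal F(\alpha,\beta)$. We examine the candidates $(G^*,\beta,L,r)$, first for conflicts and then for plausibility.

**Lemma C.1.** *There is a constant $A$ such that, for large $n$, the candidate $(G^*,\beta,L,r)$ conflicts with no plausible candidate of equal or higher priority in either of these cases:*

(i) *$\Omega_0\cap\Omega_2$ holds and $r\ge A\psi_n$;*

(ii) *$\alpha>0$, $\Omega_0\cap\Omega_1$ holds and $r\ge(1+\epsilon)\Lambda_+r_n$, for a fixed $\epsilon>0$.*

*Proof.* Consider a sequence of such conflicts with candidates $(G',\beta',L',r')$, on $\Omega_0\cap\Omega_2$ and with $r\ge c\psi_n$. Put $w_0=(r/L)^{1/\beta}$. The ordering of priorities gives
$$Lw_0^\beta+L'w_0^{\beta'}\le r+r'<H.$$
So $W\ge w_0$ in Lemma B.4. Since $h>r'/(2M)$, the second candidate passes the probes of that lemma. By (10),
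$$r^pL^{-m}\le H^qW^{d-1}=O(\psi_n^p).$$
Thus $r/\psi_n$ cannot tend to infinity, which proves (i).

The same display gives $H\asymp\psi_n$ and $W\asymp\psi_n^{1/\beta}$. Hence $[\Delta]_\beta\le1$ and $q(h,w)\to q$. On $\Omega_1$,
$$\Xi\le(m/p+o(1))\log n,\qquad\Xi'\le\big((1+1/q)m/p+o(1)\big)\log n.$$
For $\alpha>0$, apply (9) with $a'_S=0$, let $R\to\infty$, and use Lemma B.3(ii). This gives
$$\limsup\frac{nC_1^2r^pL^{-m}}{2\gamma\log n}\cdot\frac\kappa q\le\frac mp\big(1+\sqrt{1+1/q}\big)^2.$$
By (1), this says that $\limsup r/r_n\le\Lambda_+$, which proves (ii). □

Let $\widehat h$ be the largest $h$ for which some probe for $G^*$ has $\Xi(\mathcal T;G^*,0)>\tau'(h,w)$, and let $\widehat h=0$ if there is none. The candidate $(G^*,\beta,L,r)$ is plausible whenever $r\ge4M\widehat h$. On $\Omega_1$ we have $\widehat h=0$.

**Lemma C.2.** $M\,\mathbb E[\widehat h\,\mathbf 1_{\Omega_2}]=o(\psi_n)$.

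*Proof.* Fix $q_1\in(q,p)$. If $q(h,w)>q_1$, then, using $w\ge h$,
$$nh^qw^{d-1}\ge\max\{h^{-(q_1-q)},\,nh^{q+d-1}\}\ge n^c$$
for some $c>0$. By Lemma B.2(ii), all misfits at such scales vanish on $\Omega_2$.

If $\tilde q=q(h,w)\le q_1$, then (5) and Lemma B.2(i) bound the probability of a violation at this scale by $w^{(d-1)/\tilde q}$. The scale therefore contributes at most
$$h\,w^{(d-1)/\tilde q}=(h^{\tilde q}w^{d-1})^{1/\tilde q}\le n^{-1/\tilde q}\le n^{-1/q_1}$$
to the expectation. There are $O(\log^2n)$ scales, and $q_1<p$. □

On $\Omega_0\cap\Omega_2$, the true set is accepted with radius $\max(A\psi_n,4M\widehat h)$. Lemmas B.1(iii) and C.2 then give risk $O(\psi_n)$. If $\alpha>0$, the true set is also accepted with radius $(1+\epsilon)\Lambda_+r_n$ on $\Omega_0\cap\Omega_1$. Therefore
$$\mathbb E[d_\infty(\widehat G_3,G^*)]\le(1+\epsilon+o(1))\Lambda_+r_n+C\psi_n\mathbb P(\Omega_1^c)+CM\,\mathbb E[\widehat h\,\mathbf 1_{\Omega_2}]+O(1/n),$$
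and the last three terms are $o(r_n)$.

Finally, $\omega_\alpha\le4/q$ gives $\Lambda_+^p\le2^q(1+\sqrt2)^2$. Since $p>q>1$, we get $\Lambda_+\le2(1+\sqrt2)^2<12$. □

## APPENDIX D: PROOFS OF PROPOSITIONS 1 AND 2

Both proofs use one construction. Fix a small $\epsilon>0$, and a competitor $\Delta$ in the definition of $\kappa$ with $\int|\Delta|^q\le(1+\epsilon)\kappa$. Let $r=\theta r_n$ and $w=(r/L)^{1/\beta}$, where the constant $\theta$ is chosen below.

*The sets.* Let $G_0$ be a convex body in the interior of $\mathcal X$, with $C^\infty$ boundary and $\mu(G_0)\le1/(3\gamma)$. Choose it so that it lies below a hyperplane $\{v=0\}$ and its boundary contains a disc of that hyperplane. The seminorm of a smooth function on a ball tends to zero with the radius. So for every $\beta'>1$, we have $G_0\in\Sigma(\beta',L,\varepsilon)$ for small $\varepsilon$.

In the concentric disc of half the radius, choose $N\asymp w^{-(d-1)}$ points $u_j$, separated by a large constant multiple of $w$. Then $\log N\sim(m/p)\log n$. Fix $\xi_0\in\{-1,0\}$. For $\xi\in\{\xi_0,1\}^N$, form $G_\xi$ by replacing the flat disc with the graph of
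$$g_\xi(u)=r\sum_j\xi_j\Delta\big((u-u_j)/w\big).$$
The derivatives of $g_\xi$ of order below $\beta$ tend to zero. Also $[g_\xi]_\beta\le L$: a difference with a short step involves only one bump, and for longer steps the quotient is small because $D^k\Delta$ is bounded. Hence $G_\xi\in\Sigma(\beta,L,\varepsilon_o)$ for small $\varepsilon_o$ and large $n$.

*The densities.* Let $O_j$ be the set of points whose membership in $G_\xi$ depends on $\xi_j$, and let $G_\cap=\bigcap_\xi G_\xi$. Choose disjoint sets $R_j\subset G_\cap$ of equal volume of order $1/N$. Define
$$f_\xi=\begin{cases}\gamma\pm C_1|v-g_\xi(u)|^\alpha&\text{on }O_j,\text{ with the plus sign on }G_\xi,\\ \mu(G_\cap)^{-1}-\mu(R_j)^{-1}\int_{O_j}f_\xi&\text{on }R_j,\\ \mu(G_\cap)^{-1}&\text{on the rest of }G_\cap,\\0&\text{elsewhere.}\end{cases}$$
For large $n$ this is a bounded density with level set $G_\xi$, and $f_\xi\ge2\gamma$ on $G_\cap$. It satisfies [A1], since $\delta_1\le\gamma$ and vertical distance is at least Euclidean distance.

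Let $f_j^0,f_j^1$ be its two possible restrictions to $O_j\cup R_j$. They have equal mass, and their ratio tends to one uniformly. Integrating first in $v$ and using (1),
$$\begin{aligned}I:=\frac n2\int\frac{(f_j^1-f_j^0)^2}{f_j^0}&=(1+o(1))\frac{nC_1^2\omega_\alpha}{2\gamma}\big((1-\xi_0)r\big)^qw^{d-1}\int|\Delta|^q\\&\le(1+\epsilon+o(1))\,4\Big(\frac{1-\xi_0}2\Big)^q\theta^p\log N.\end{aligned}\tag{12}$$
Here the relative contribution of $R_j$ is $O(\mu(O_j)/\mu(R_j))=O(r)$, by the Cauchy–Schwarz inequality. Write $z_j=(u_j,r)$.

*Proof of Proposition 1.* Take $\xi_0=-1$ and $\theta^p=1-\epsilon$, and let $\xi$ be uniform. Give the statistician a Poisson process of intensity $(n+n^{2/3})f_\xi$. With probability tending to one, it supplies a sample of size $n$. The problems of deciding the coordinates $\xi_j$ are now independent.

Consider one coordinate, under the process based on $(f_j^0+f_j^1)/2$. The log likelihood ratio of either hypothesis to this process has mean $-(1+o(1))I/4$ and variance $O(\log n)$. By Chebyshev's inequality, both likelihood ratios exceed $e^{-I/4-o(\log n)}$ with probability tending to one. By (12), the Bayes error is therefore at least $N^{-1+\epsilon^2-o(1)}$. Hence the probability that any rule recovers all $N$ coordinates tends to zero.

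If $\xi_j=1$, then $z_j\in G_\xi$. If $\xi_j=-1$, then $\rho(z_j,G_\xi)=(2-o(1))r$. So an estimate with error at most $(1-\epsilon)r$ recovers $\xi$ by comparing each $\rho(z_j,G_n)$ with $r$. The minimax risk is thus at least $(1-o(1))(1-\epsilon)\theta r_n$. Let $\epsilon\to0$. □

*Proof of Proposition 2.* Take $\xi_0=0$ and $\theta^p=(1-\epsilon)\Lambda_-^p$. By (12),
$$I\le(1-\epsilon^2+o(1))(1+1/q)\log N.$$
Let $\mathbb P_0$ be the law of the sample when $\xi=0$, and let $\mathbb P_j$ be its law when only $\xi_j$ equals one. Consider the event
$$B=\Big\{\min_j\rho(z_j,G_n)\le(1-\epsilon)r\Big\}.$$
On $B$ we have $d_\infty(G_n,G_0)\ge\epsilon r$. The density $f_0$ belongs to a class $\mathcal F(\alpha,\beta')$ for every $\beta'$, so by hypothesis the risk at $f_0$ is at most $n^{-1/q+o(1)}$. Markov's inequality gives
$$\mathbb P_0(B)\le n^{1/p-1/q+o(1)}=N^{-1/q+o(1)}.$$

Put $Y_j=d\mathbb P_j/d\mathbb P_0$. Under $\mathbb P_j$, the variable $\log Y_j$ has mean $(1+o(1))I$ and variance $O(\log n)$. For $i\ne j$ we have $\mathbb E_jY_i=1$, because the perturbations have disjoint supports and zero integral. Let $\overline{\mathbb P}=N^{-1}\sum_j\mathbb P_j$. For some $c>0$, it follows that $N^{-1}\sum_iY_i\le N^{1/q-c}$ with $\overline{\mathbb P}$-probability tending to one. Hence
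$$\overline{\mathbb P}(B)\le N^{1/q-c}\,\mathbb P_0(B)+o(1)\to0.$$
Under $\mathbb P_j$, the error exceeds $(1-\epsilon)r$ outside $B$. The maximal risk is therefore at least $(1-o(1))(1-\epsilon)\theta r_n$, and we let $\epsilon\to0$.

The function $2^{q-2}(1+1/q)$ equals one at $q=1$ and is strictly increasing for $q\ge1$. So $\Lambda_->1$. □
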